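\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumptions}
\newtheorem*{problem}{MFG problem in standard form}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\W{{\mathcal W}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\m{{\mathfrak m}}
\def\sF{{\mathsf F}}
\def\sG{{\mathsf G}}

\title[Strong solutions beyond translation invariance]{Strong solutions of mean field games with common noise beyond translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
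Lacker and Webster showed that a translation invariant mean field game with common noise inherits a strong solution from the game without common noise. This note extends their construction to rewards that are invariant only up to an affine function of the state, whose slope may be any bounded measurable function of the population when the common noise is nondegenerate. It then shows that some structure of this kind is needed. There is a one-dimensional game with additive nondegenerate noises, quadratic control cost and smooth Lipschitz rewards, arbitrarily close to a translation invariant game, which has no strong solution.
\end{abstract}

\maketitle

\section{Introduction}
This note asks how much translation invariance a mean field game (MFG) with common noise needs in order to have a \emph{strong} solution, that is, an equilibrium adapted to the common noise. The question is already visible in the following game, in which $\sigma$ and $\sigma_0$ are constant.

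\begin{problem}
\[
\begin{cases}
&v^* \in \arg\max_v\E\left[\int_0^T\big(f(t,X^v_t,\mu_t)-\tfrac12|v_t|^2\big)dt + g(X^v_T,\mu_T)\right], \\
&dX^v_t = v_t\,dt + \sigma\,dW_t + \sigma_0\,dB_t, \quad X^v_0 \sim \lambda, \\
&\mu = \text{Law}(X^{v^*} \ | \ B).
\end{cases}
\]
\end{problem}

Lacker and Webster \cite{LW} proved, for much more general dynamics, that if the data are unchanged when $x$ and $\mu$ are shifted together, then a random shift of an equilibrium without common noise is a strong solution. Our first result lets us add to invariant rewards the terms $F(t,\mu)\cdot x$ and $G(\mu)\cdot x$, with no invariance or monotonicity asked of $F$ and $G$. In standard form the construction reads as follows:
\begin{enumerate}
\item Solve the game with $F=G=0$ and no common noise, obtaining a law $\bar\mu$ and a control $w$.
\item With $\mu:=\bar\mu(\cdot-q)$, solve the finite-dimensional system
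\[
dq_t=u_t\,dt+\sigma_0\,dB_t,\qquad u_t=\E\Big[G(\mu_T)+\int_t^TF(r,\mu_r)dr\,\Big|\,\F^B_t\Big].
\]
\item Then $\mu$ is an equilibrium with common noise, and $w+u$ is optimal.
\end{enumerate}
In contrast with \cite{LW}, the optimal control now reacts to the common noise. If $\sigma_0$ is invertible, step (2) can be carried out for all bounded measurable $F$ and $G$. In particular, under mild growth and continuity conditions, a strong solution exists as soon as the \emph{Hessians} $D^2_xf$ and $D^2_xg$ are translation invariant.

One would like to remove the invariance altogether, at least for smooth data and nondegenerate noises. Our second result shows that this is impossible, even when $d=\sigma=\sigma_0=1$: an arbitrarily small smooth perturbation of the terminal reward of an invariant game can destroy every strong solution. Two further examples show that the first result fails if ``affine'' is replaced by ``quadratic,'' and that it fails if the common noise is degenerate.

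Mean field games were introduced in \cite{LL,HMC}. With common noise, Carmona, Delarue and Lacker \cite{CDL} proved the existence of \emph{weak} solutions, in which $\mu$ may involve randomness beyond $B$. Strong solutions are known under monotonicity conditions \cite{CDL,Ahuja,CDLL,GMMZ}, under submodularity \cite{Dianetti}, and under translation invariance \cite{LW}. See also \cite{BHYY} for a pathwise approach, and \cite{TW} for a variant in which one conditions only on the current value of the noise. For linear-quadratic games with a nonlinear dependence on the mean, the reduction to a nondegenerate forward-backward system is due to Foguen Tchuendom \cite{FT}; see also \cite{HL,CD}. Step (2) combines that idea with the shift of \cite{LW}, on top of an invariant game which need not be linear-quadratic.

On the negative side, \cite[Section 5]{CDL} contains a game without strong solutions. It rests on an SDE for the mean whose coefficients are merely continuous and which has no strong solution, an obstruction that disappears for Lipschitz data. We know of no earlier game with Lipschitz data which has a weak solution but no strong one. In our example the obstruction is that an equilibrium requires a public coin toss at one prescribed instant, which a Brownian filtration cannot supply. This is reminiscent of the example of Harris, Reny and Robson \cite{HRR} on public randomization in discrete-time games.

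Section \ref{se:main} states the two main results, Theorems \ref{th:main} and \ref{th:counter}, and proves the first. Section \ref{se:application} derives existence theorems from it. Section \ref{se:system} constructs a smooth forward-backward system with no adapted solution, and Section \ref{se:counter} turns this system into the counterexamples.

\section{Main results} \label{se:main}
We keep the notation of \cite{LW}. Thus $\C^d=C([0,T];\R^d)$, the time marginals of $\mu\in\P(\C^d)$ are $\mu_t$, and $\mu(\cdot-q)$ is the image of $\mu$ under $x\mapsto x+q$. We write $\P^p(\R^d)$ for the laws with finite $p$-th moment, $\W_1$ for the $1$-Wasserstein distance, and $\m(\mu)$ for the mean of $\mu$. Fix a set $D\subset\P(\R^d)$ stable under translations. A function $\Phi$ on $\R^d\times D$ is \emph{translation invariant} if $\Phi(x+q,\mu(\cdot-q))=\Phi(x,\mu)$ for all $x,q,\mu$.

The data are an initial law $\lambda$, an exponent $p\ge0$, a closed subset $A$ of a Euclidean space, a linear subspace $V\subset\R^d$ with orthogonal projection $\Gamma$, and measurable functions
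\begin{align*}
(b,\sigma,f) &: [0,T] \times \R^d \times D \times A \rightarrow V^\perp \times \R^{d \times m} \times \R, \\
(b_0,\sigma_0,F) &: [0,T] \times D \rightarrow \R^d \times \R^{d \times m_0}\times V, \\
g &: \R^d \times D \rightarrow \R,\qquad G:D\to V.
\end{align*}
The subspace $V$ consists of the directions in which an agent chooses its velocity at quadratic cost. The setting of \cite{LW} is the case $V=\{0\}$.

\begin{assumption}
The function $\Gamma\sigma$ is bounded and $\int|\Gamma x|^2\lambda(dx)<\infty$. (Both conditions are vacuous if $V=\{0\}$.)
\end{assumption}

\begin{definition}[Strong solution with common noise]\label{def:cn}
An \emph{admissible system} is a complete filtered probability space $(\Omega,(\F_t),P)$ carrying independent $(\F_t)$-Wiener processes $B$ and $W$ of dimensions $m_0$ and $m$, a random $\mu\in\P(\C^d)$ with adapted $D$-valued marginals, a progressive $V\times A$-valued control $(v,\alpha)$, and a continuous adapted process $X$, such that:
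\begin{enumerate}
\item $X_0\sim\lambda$ and $\E\int_0^T(|v_t|^2+|\alpha_t|^p)dt<\infty$.
\item The state equation holds:
\[
dX_t=[b_0(t,\mu_t)+v_t+b(t,X_t,\mu_t,\alpha_t)]dt+\sigma(t,X_t,\mu_t,\alpha_t)dW_t+\sigma_0(t,\mu_t)dB_t.
\]
\item The reward
\[
R=\int_0^T\big[f(t,X_t,\mu_t,\alpha_t)-\tfrac12|v_t|^2+F(t,\mu_t)\cdot X_t\big]dt+g(X_T,\mu_T)+G(\mu_T)\cdot X_T
\]
is well defined, and $\E R^+<\infty$.
\end{enumerate}
It is a \emph{strong solution of CN} if $\mu=P(X\in\cdot\,|\,B)$ a.s.\ and it maximizes $\E R$ among all admissible systems with the same law of $(B,\mu)$.
\end{definition}

\begin{definition}[Strong solution without common noise]
Delete $B,b_0,\sigma_0,F,G$ from Definition \ref{def:cn}, take a deterministic measure $\bar\mu$, and denote the state, control and reward by $Y$, $(w,\alpha)$ and $\bar R$. An admissible system is a \emph{strong solution of NCN} if $\bar\mu=P\circ Y^{-1}$ and it maximizes $\E\bar R$ among all admissible systems with the same $\bar\mu$.
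\end{definition}

Let $(\F^B_t)$ be the completed filtration of $B$. We use the following standard facts about an admissible system without comment. The pair $(X_0,W)$ is independent of $B$. Conditioning an $\F_t$-measurable variable on $B$, or a $B$-measurable variable on $\F_t$, amounts to conditioning on $\F^B_t$. Finally, by martingale representation, square integrable stochastic integrals against $W$ have zero conditional mean given $B$.

\begin{theorem}\label{th:main}
Let $b,\sigma,f,g$ be translation invariant, and let $(\bar\mu,w,\alpha,Y)$ be a strong solution of NCN, on a space enlarged by an independent Wiener process $B$. Suppose that $(\F^B_t)$-progressive processes $(q,u)$ satisfy, with $\mu:=\bar\mu(\cdot-q)$,
\begin{equation}\label{eq:fb}
\begin{aligned}
dq_t&=[b_0(t,\mu_t)+u_t]dt+\sigma_0(t,\mu_t)dB_t,\qquad q_0=0,\\
u_t&=\E\Big[G(\mu_T)+\int_t^TF(r,\mu_r)dr\,\Big|\,\F^B_t\Big],
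\end{aligned}
\end{equation}
and $\E[\sup_t|\Gamma q_t|^2+|G(\mu_T)|^2+\int_0^T|F(t,\mu_t)|^2dt]<\infty$. Then $\mu$, the control $(w+u,\alpha)$ and the state $X:=Y+q$ form a strong solution of CN.
\end{theorem}

\begin{proof}
Translation invariance shows that $X$ solves the state equation. Since $Y$ is independent of $B$ and $q$ is $B$-measurable, $P(X\in\cdot\,|\,B)=\bar\mu(\cdot-q)=\mu$.

Take any system satisfying (1) and (2) of Definition \ref{def:cn} with the same law of $(B,\mu)$. Since $q$, $u$ and $\mu$ are measurable functions of $B$, the same functions solve \eqref{eq:fb} on the new space, and we keep their names. Let $(v',\alpha')$ and $X'$ be the control and the state, and put $Y'=X'-q$ and $w'=v'-u$. By translation invariance,
\[
dY'_t=[w'_t+b(t,Y'_t,\bar\mu_t,\alpha'_t)]dt+\sigma(t,Y'_t,\bar\mu_t,\alpha'_t)dW_t.
\]
Write $F_t=F(t,\mu_t)$ and $G_T=G(\mu_T)$. The CN reward of $X'$ and the NCN reward of $Y'$ differ by
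\[
R'-\bar R'=\int_0^T\big[F_t\cdot(Y'_t+q_t)-u_t\cdot w'_t-\tfrac12|u_t|^2\big]dt+G_T\cdot(Y'_T+q_T).
\]
Only $\Gamma Y'$ and $\Gamma q$ enter here, so this variable is integrable. As $b$ takes values in $V^\perp$, we have $\Gamma Y'_t=\Gamma Y'_0+\int_0^tw'_rdr+\int_0^t\Gamma\sigma\,dW$, and the last term has zero conditional mean given $B$. By Fubini's theorem and the formula for $u$,
\[
\E\Big[\int_0^TF_t\cdot Y'_t\,dt+G_T\cdot Y'_T\Big]=u_0\cdot\int\Gamma x\,\lambda(dx)+\E\int_0^Tu_t\cdot w'_t\,dt.
\]
The terms containing $w'$ cancel. Hence $\E[R'-\bar R']$ is a finite constant $c$ which does not depend on the system. In particular $R'$ has an integrable positive part if and only if $\bar R'$ does. Applying this to our candidate and to an admissible competitor gives $\E R=\E\bar R+c\ge\E\bar R'+c=\E R'$.
\end{proof}

\begin{remark}
For $V=\{0\}$ we have $u=0$ and recover the main theorem of \cite{LW}, with weak existence and pathwise uniqueness for $q$ relaxed to the existence of one adapted solution. The linear rewards treated in \cite[Section 3]{LW} have constant slopes $F$ and $G$.
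\end{remark}

The standard form of the introduction is the case in which $V=\R^d$, $A$ is a point, $b=b_0=F=G=0$, and $\sigma,\sigma_0$ are constant. Call a function of $(t,x,\mu)\in[0,T]\times\R^d\times\P^1(\R^d)$ \emph{regular} if it is Lipschitz, for $\W_1$ in the measure variable, and has bounded derivatives of all positive orders. Derivatives in $\mu$ are Lions derivatives on $\P^2(\R^d)$, and may be further differentiated in all their variables.

\begin{theorem}\label{th:counter}
Let $d=m=1$, $T=3$, $m_0\ge1$, and consider the standard form with dynamics
\[
dX_t=v_t\,dt+dW_t+dB^1_t.
\]
There are a law $\lambda$, with a smooth positive density and exponential tails, and regular translation invariant functions $f$ and $g_0$ with the following property. For every $\varepsilon>0$ and $n\ge1$ there is a regular function $g$ such that $g-g_0$ and its derivatives up to order $n$ are bounded by $\varepsilon$, and the game with rewards $(f,g)$ has no strong solution.
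\end{theorem}

\begin{remark}
The game $(f,g_0)$ has a strong solution by \cite{LW}. The game $(f,g)$ satisfies Assumption A of \cite{CDL} with $p=1$ and $p'=2$, so it has a weak solution. Since $m_0$ is arbitrary, extra Brownian motions used as public signals do not restore existence. For the same reason, adding coordinates that do not enter $f$ and $g$ gives an example with $\sigma=\sigma_0=I$ in every dimension. Brownian scaling gives every horizon $T$.
\end{remark}

\section{Applications} \label{se:application}
When the common noise is nondegenerate, the system \eqref{eq:fb} can be solved without any continuity of $b_0$, $F$ or $G$. We use Veretennikov's theorem \cite{Ver}: an SDE with bounded Borel drift, and with a bounded, continuous, uniformly nondegenerate diffusion matrix which is Lipschitz in space, has a pathwise unique strong solution from every starting point.

\begin{theorem}\label{th:application}
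Let $D\subset\P^1(\R^d)$ and $m_0=d$. Under the following assumptions, CN has a strong solution:
\begin{enumerate}
\item $b,\sigma,f,g$ are translation invariant, and NCN has a strong solution with $\E\sup_t|Y_t|<\infty$.
\item $b_0$ is bounded, $\sigma_0$ is bounded and Lipschitz in $(t,\mu)$ for $\W_1$, and $\sigma_0\sigma_0^\top$ is uniformly positive definite.
\item For some positive semidefinite symmetric matrices $Q_f$ and $Q_g$, the functions $F(t,\mu)+Q_f\m(\mu)$ and $G(\mu)+Q_g\m(\mu)$ are bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Evaluated at $\bar\mu_t(\cdot-q)$, the functions $b_0,\sigma_0,F,G$ become
\[
\hat b(t,q),\qquad\hat\sigma(t,q),\qquad\hat F(t,q)-Q_fq,\qquad\hat G(q)-Q_gq.
\]
The hatted functions are bounded and Borel, and $\hat\sigma$ is continuous and Lipschitz in $q$. Let $\Pi$ be the global symmetric solution of the Riccati equation $\dot\Pi=\Pi^2-Q_f$, $\Pi_T=Q_g$, and let $\dot\Psi=-\Psi\Pi$, $\Psi_0=I$. For a bounded Borel function $U:[0,T]\times\R^d\to\R^d$ consider
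\begin{equation}\label{eq:qU}
dq_r=[\hat b(r,q_r)+U(r,q_r)-\Pi_rq_r]dr+\hat\sigma(r,q_r)dB_r.
\end{equation}
The change of variables $q\mapsto(\Psi_r^\top)^{-1}q$ removes the linear drift, so Veretennikov's theorem applies. The laws $P^U_{t,x}$ of the solutions started at $(t,x)$ form a measurable Markov family. Define
\[
\mathcal TU(t,x)=\Psi_t^{-1}\,\E^U_{t,x}\Big[\Psi_T\hat G(q_T)+\int_t^T\Psi_r(\hat F-\Pi_r\hat b)(r,q_r)dr\Big],
\]
and let $\|U\|=\sup_{t,x}e^{-\beta(T-t)}|U(t,x)|$. The variable inside the expectation is bounded independently of $U$. By Girsanov's theorem and Pinsker's inequality,
\[
|\mathcal TU-\mathcal TU'|^2(t,x)\le C\,\E^U_{t,x}\int_t^T|U-U'|^2(r,q_r)dr\le\frac{C}{2\beta}e^{2\beta(T-t)}\|U-U'\|^2.
\]
For large $\beta$ the map $\mathcal T$ is a contraction. Let $U$ be its fixed point, and let $q$ solve \eqref{eq:qU} with $q_0=0$.

By the Markov property, $\tilde u_t=U(t,q_t)$ has terminal value $\hat G(q_T)$ and drift $\Pi\tilde u+\Pi\hat b-\hat F$. The Riccati equation then shows that $u=\tilde u-\Pi q$ has terminal value $\hat G(q_T)-Q_gq_T$ and drift $-(\hat F-Q_fq)$. All martingale parts are square integrable, and so is $\sup_t|q_t|$. Thus $(q,u)$ solves \eqref{eq:fb}, and Theorem \ref{th:main} applies.
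\end{proof}

The matrices in (3) allow an invariant interaction, such as a convolution or a local coupling, to be combined with attraction to a fixed point of space. Indeed, with $\m=\m(\mu)$,
\[
-\tfrac12x\cdot Qx=-\tfrac12(x-\m)\cdot Q(x-\m)-Q\m\cdot x+\tfrac12\m\cdot Q\m.
\]
The first term is invariant, the second has the form allowed by (3), and the third does not depend on the control. In standard form the structural hypothesis can be stated intrinsically.

\begin{corollary}\label{co:hessian}
Consider the standard form with $\lambda\in\P^2(\R^d)$ and $\sigma_0$ invertible. Suppose that $f$ and $g$ are continuous on $[0,T]\times\R^d\times\P^1(\R^d)$, bounded by $C(1+|x|+\int|y|\mu(dy))$, and $C^2$ in $x$, with bounded and jointly continuous gradients in $x$. If $D_x^2f$ and $D^2_xg$ are translation invariant, then there is a strong solution.
\end{corollary}

\begin{proof}
Put $\m=\m(\mu)$, $F(t,\mu)=D_xf(t,\m,\mu)$ and
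\[
f^\circ(t,x,\mu)=f(t,x,\mu)-f(t,\m,\mu)-F(t,\mu)\cdot(x-\m),
\]
and define $G$ and $g^\circ$ in the same way. By Taylor's formula $f^\circ$ and $g^\circ$ are translation invariant. They are also continuous with linear growth. For such rewards, quadratic control cost and $\lambda\in\P^2(\R^d)$, NCN has a strong solution by Lacker's existence theorem \cite{Lacker}, in the form quoted in \cite[Section 3]{LW}, with $p=1$ and $p'=2$. Apply Theorem \ref{th:application} to $(f^\circ,g^\circ,F,G)$. The resulting reward differs from the original one by an integrable function of $\mu$ alone.
\end{proof}

\section{A system with no adapted solution} \label{se:system}
From now on $T=3$. Put $c_0=10^{-7}$, and fix smooth functions with bounded derivatives as follows:
\begin{itemize}
\item $k:[0,3]\to[0,1]$ equals $1$ on $[0,1]$ and near $3$, satisfies $k(t)\ge(t-2)^2$ on $[1,3]$, and equals $(t-2)^2$ on $[\frac32,\frac52]$.
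\item $c:[0,3]\to[0,1]$ is positive on $[0,1)$ and vanishes on $[1,3]$.
\item $\psi:\R\to[-2,2]$ is odd, $0\le\psi'\le1$, and $\psi(x)=x$ on $[-1,1]$.
\item $\theta:\R\to[0,10^{-4}]$ vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$.
\end{itemize}
In the next lemma, $z$ is a self-fulfilling outcome which is critically sensitive to information arriving at time $2$. The variable $\Lambda$ is a switch, set before time $1$, which turns on a small noise when $z$ is expected to be small. However weak this noise is, it makes $z$ large.

\begin{lemma}\label{le:key}
There is no $\F^B_3$-measurable random variable $z$ such that
\begin{equation}\label{eq:key}
z=\psi\Big(\int_0^3k'(t)z_t\,dt+\theta(\Lambda)\sin B^1_3\Big),\qquad\Lambda=\int_0^1c(t)\xi_t\,dt,
\end{equation}
where $z_t=\E[z\,|\,\F^B_t]$ and $\xi_t=\E[c_0-z^2\,|\,\F^B_t]$.
\end{lemma}

\begin{proof}
Suppose that $z$ exists. Write $\E_1$ for conditional expectation given $\F^B_1$, and abbreviate the $\F^B_1$-measurable variable $\theta(\Lambda)$ to $\theta$. Represent each bounded $\F^B_3$-measurable $w$ as $w=w_1+\int_1^3\zeta^w_t\cdot dB_t$ with $w_1=\E_1w$, and set
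\[
Q(w,w')=w_1w'_1+\E_1\int_1^3k(t)\,\zeta^w_t\cdot\zeta^{w'}_t\,dt,\qquad I(w)=\theta\,\E_1[w\sin B^1_3]-\tfrac12Q(w,w).
\]
Let $\ell$ be the argument of $\psi$ in \eqref{eq:key}. Integration by parts gives
\[
\ell-z=\theta\sin B^1_3-z_1-\int_1^3k(t)\,dz_t.
\]
If $|w|\le1$, then $(\ell-\psi(\ell))(\psi(\ell)-w)\ge0$ by the shape of $\psi$. Taking conditional expectations, $\theta\,\E_1[(z-w)\sin B^1_3]\ge Q(z,z-w)$. Consequently
\begin{equation}\label{eq:var}
I(z)-I(w)\ge\tfrac12Q(z-w,z-w)\ge0\qquad\text{whenever }|w|\le1.
\end{equation}

On $\{\Lambda\le0\}$ we have $\theta=0$, and \eqref{eq:var} with $w=0$ gives $Q(z,z)=0$. Since $k>0$ almost everywhere, $z=0$ on this event, and so $\xi_1=c_0$ there.

On $\{\Lambda>0\}$ define $\delta$ by $\theta=7\delta^{3/2}$, so that $0<\delta<1/400$. On this event take
\[
w=\cos(B^1_2)\,\sin\big((B^1_{2+\delta}-B^1_2)/\sqrt\delta\big),
\]
and take $w=0$ elsewhere. Then $w_1=0$ and $\zeta^w$ is supported in $[2,2+\delta]$, whence $Q(w,w)\le\delta^2$. For a standard normal $N$ we have $\E[\sin(aN)\sin N]=e^{-(1+a^2)/2}\sinh a$. Therefore
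\[
\E_1[w\sin B^1_3]=e^{-1}\sinh(\sqrt\delta)\,\E_1[\cos^2B^1_2]\ge\frac{1-e^{-2}}{2e}\sqrt\delta\ge\frac{\sqrt\delta}7,
\]
and $I(w)\ge\delta^2/2$.

We next bound $I(z)$ from above on the same event. The martingale $e^{-(3-t)/2}\sin B^1_t$ and its integrand are bounded by $1$, so
\[
I(z)\le\theta|z_1|-\tfrac12z_1^2+\E_1\int_1^3\big(\theta|\zeta^z_t|-\tfrac12k(t)|\zeta^z_t|^2\big)dt.
\]
Let $r=400\delta<1$. For $|t-2|>r$ the integrand is at most $\theta^2/(2(t-2)^2)$. For $|t-2|\le r$ we drop the negative term and use the Cauchy--Schwarz inequality. This gives
\[
I(z)\le\frac{\theta^2}2+\frac{\theta^2}r+\theta\sqrt{2r}\,(\E_1z^2)^{1/2}\le\frac{\delta^2}4+200\,\delta^2(\E_1z^2)^{1/2}.
\]
By \eqref{eq:var}, $\E_1z^2\ge800^{-2}>2c_0$. Thus $\xi_1\le-c_0$ on $\{\Lambda>0\}$.

We have shown that $|\xi_1|\ge c_0$ and $\Lambda\xi_1\le0$ almost surely. But $\E[\Lambda\xi_1]=\int_0^1c(t)\,\E[\xi_t^2]dt$, so $\xi_t=0$ for almost every $t<1$. Martingales of a Brownian filtration are continuous, so $\xi_1=0$, a contradiction.
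\end{proof}

If the filtration is enlarged by a fair coin tossed at time $2$, then \eqref{eq:key} is solved by $z=\pm\sqrt{c_0}$ and $\Lambda=0$, because $\int_2^3k'=1$.

We now rewrite \eqref{eq:key} as a Markovian system. For $s\in\R^4$ and $x\in\R$, put $Z(s,x)=\psi(s^2+\theta(s^4)\sin x)$ and $\chi(x)=12\psi(x/12)$, where superscripts on $s$ denote coordinates. Define
\[
\sG=(Z,\,0,\,c_0-Z^2,\,0),\qquad\sF(t,s)=\big(0,\,\tfrac12k'''(t)\chi(s^1),\,0,\,\tfrac12c''(t)\chi(s^3)\big).
\]
These functions are bounded, with bounded derivatives of all orders.

\begin{proposition}\label{pr:newton}
No absolutely continuous $(\F^B_t)$-adapted process $s$ in $\R^4$ satisfies
\begin{equation}\label{eq:newton}
s_0=0,\qquad\dot s_t=\E\Big[\sG(s_3,B^1_3)+\int_t^3\sF(r,s_r)dr\,\Big|\,\F^B_t\Big]\quad dt\otimes dP\text{-a.e.}
\end{equation}
\end{proposition}

\begin{proof}
Given a solution, let $z=Z(s_3,B^1_3)$, and define $z_t$ and $\xi_t$ as in Lemma \ref{le:key}. Then $\dot s^1_t=z_t$ and $\dot s^3_t=\xi_t$. Hence $|s^1|,|s^3|\le12$, and $\chi$ acts as the identity. Put $\beta=k'$, which vanishes near $3$. Since $\E[s^1_r\,|\,\F^B_t]=s^1_t+(r-t)z_t$ for $r\ge t$,
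\[
\dot s^2_t=\tfrac12\int_t^3\beta''(r)\big(s^1_t+(r-t)z_t\big)dr=\tfrac12\big(\beta(t)z_t-\beta'(t)s^1_t\big).
\]
Integrating by parts, $s^2_3=\int_0^3k'(t)z_t\,dt$. In the same way $s^4_3=\int_0^1c(t)\xi_t\,dt$. So $z$ solves \eqref{eq:key}, which is impossible.
\end{proof}

\section{The counterexamples} \label{se:counter}
To prove Theorem \ref{th:counter} we encode $s$ in the shape of the population, which the common noise does not move. The choice of rewards is guided by the interpretation of entropic transport as Newton's equation in Wasserstein space, with a force derived from the Fisher information; see Conforti \cite{Conforti}. The proof below does not rely on that theory.

\begin{proof}[Proof of Theorem \ref{th:counter}]
Primes on functions of $(x,s)$ denote derivatives in $x$.

\emph{Step 1: A family of densities.} Let $\gamma$ have density $\frac12\cosh^{-2}y$. Choose $\hat e_1,\dots,\hat e_4\in C_c^\infty(\R)$, supported in disjoint intervals, with mean $0$ and variance $1$ under $\gamma$. Fix $\kappa>0$ with $8\kappa\|\hat e_i'\|_\infty\le1$ for all $i$. For $L\ge1$, to be chosen later, let $\lambda$ be the image of $\gamma$ under $y\mapsto Ly$. Set $e_0=1$ and $e_i=\hat e_i(\cdot/L)$, so that $e_0,\dots,e_4$ are orthonormal in $L^2(\lambda)$.

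For $s=(s^0,\dots,s^4)\in\R\times[-2\kappa L,2\kappa L]^4$, the map
\[
\tau_s(y)=y+\sum_{i=0}^4s^ie_i(y)
\]
is a diffeomorphism with $|\tau_s'-1|\le\frac14$. Let $\rho_s$ be the density of $\lambda\circ\tau_s^{-1}$, and let $h(x,s)=\frac12\log\rho_s(x)$. Define $\varphi=(\varphi_0,\dots,\varphi_4)$ by $\varphi_0(x,s)=x-s^0$ and
\[
\varphi_i(\tau_s(y),s)=E_i(y)+\tfrac12s^i\big(e_i(y)^2-1\big),\qquad i\ge1,
\]
where $E_i$ is the primitive of $e_i$ with $\int E_i\,d\lambda=0$. Then, for all $i$,
\begin{equation}\label{eq:phi}
\varphi_i'(\tau_s(y),s)=e_i(y),\qquad\int\varphi_i(x,s)\rho_s(x)dx=0.
\end{equation}
Because the supports lie in disjoint intervals, for $i\ge1$ we have $\varphi_i(x,s)=\phi_i(x-s^0,s^i)$ with $\phi_i$ bounded. All derivatives of $\varphi$ and $h$ of positive order are bounded. By scaling, $\varphi'$, $h'$, $h''$ and $h'''$ are bounded uniformly in $L$.

For $a\in\R^5$ write $\varphi_a=a\cdot\varphi$ and $D_a=a\cdot\nabla_s$. When $s$ moves with velocity $a$, each point $\tau_s(y)$ moves with the constant velocity $\sum_ia^ie_i(y)=\varphi_a'$. Hence $D_a\rho+(\rho\varphi_a')'=0$ and $D_a\varphi_a'+\varphi_a'\varphi_a''=0$. These yield
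\begin{equation}\label{eq:id}
D_ah+\tfrac12\varphi_a''+h'\varphi_a'=0,\qquad D_a\varphi_a+\tfrac12(\varphi_a')^2=-\tfrac12|a|^2.
\end{equation}
In the second identity the left side does not depend on $x$. Its value is found by integrating against $\rho_s$, since \eqref{eq:phi} gives $\int(D_a\varphi_a)\rho_s=-\int(\varphi'_a)^2\rho_s=-|a|^2$. In particular $\partial_{s^i}\varphi_i\le-\frac12$.

\emph{Step 2: Reading $s$ from a measure.} Let $\eta(r)=\kappa L\,\psi(r/(\kappa L))$. For $i\ge1$, $r\in\R$ and $\mu\in\P^1(\R)$, put
\[
\omega_i(x,r)=\phi_i(x,\eta(r))+\eta(r)-r,\qquad H_i(r,\mu)=\int\omega_i(x-\m(\mu),r)\,\mu(dx).
\]
Then $\partial_r\omega_i\le-\frac12\eta'+\eta'-1\le-\frac12$. So $H_i(\cdot,\mu)$ has a unique zero $r_i(\mu)$, which is $\W_1$-Lipschitz and unchanged by translations of $\mu$. Implicit differentiation gives
\[
\partial_\mu r_i(\mu)(y)=-\frac{\omega_i'(y-\m,r_i)-\int\omega_i'(x-\m,r_i)\,\mu(dx)}{\int\partial_r\omega_i(x-\m,r_i)\,\mu(dx)},\qquad\m=\m(\mu).
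\]
The denominator is at most $-\frac12$, so repeated differentiation shows that $r_i$ is regular. Moreover,
\begin{equation}\label{eq:ri}
|r_i(\mu)|\le2|H_i(0,\mu)|\le4\|\hat e_i\|_\infty\W_1(\mu,\lambda).
\end{equation}
Define $S(\mu)=(\m(\mu),\eta(r_1(\mu)),\dots,\eta(r_4(\mu)))$. Then $S(\lambda)=0$, and
\begin{equation}\label{eq:constraint}
\int\varphi(x,S(\mu))\,\mu(dx)=0\qquad\text{whenever }\max_i|r_i(\mu)|\le\kappa L.
\end{equation}

\emph{Step 3: The rewards.} Write $S=S(\mu)=(S^0,\hat S)$ with $\hat S\in\R^4$, and set
\begin{align*}
f(t,x,\mu)&=\sum_{i=1}^4\sF^i(t,\hat S)\varphi_i(x,S)-\tfrac12\big(h''+(h')^2\big)(x,S),\\
g(x,\mu)&=\sum_{i=1}^4\sG^i(\hat S,S^0)\varphi_i(x,S)+h(x,S).
\end{align*}
Let $g_0$ be defined like $g$, but with $\theta\equiv0$. All three functions are regular. Both $f$ and $g_0$ are translation invariant, since invariance is broken only by the term $\theta(S^4)\sin S^0$ in $\sG$. There is a constant $K$, independent of $L$ and $\theta$, with $\|\partial_xg\|_\infty+3\|\partial_xf\|_\infty\le K$. Fix $L$ so large that
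\[
4\max_i\|\hat e_i\|_\infty(3K+\sqrt3)\le\kappa L.
\]
Multiplying $\theta$ by a small positive constant makes $g-g_0$ and its first $n$ derivatives as small as we wish. It remains to show that $(f,g)$ has no strong solution. Suppose that $(\mu,v,X)$ is one.

\emph{Step 4: A priori bounds.} Let $\tilde v$ be the projection of $v$ onto $[-K,K]$. Replacing $v$ by $\tilde v$ loses at most $K\int|v-\tilde v|\,dt$ through $f$ and $g$, and saves $\int(K|v-\tilde v|+\frac12|v-\tilde v|^2)dt$ in control cost. Hence $|v|\le K$.

Let $Y=X-B^1=X_0+\int_0^\cdot v\,dt+W$, and let $\nu_t=\mu_t(\cdot+B^1_t)$ be the conditional law of $Y_t$ given $B$. Then $\W_1(\nu_t,\lambda)\le3K+\sqrt3$. By \eqref{eq:ri}, the identity \eqref{eq:constraint} applies to every $\nu_t$. Put
\[
s_t=S(\nu_t)=S(\mu_t)-(B^1_t,0,0,0,0).
\]
This process is $(\F^B_t)$-adapted, starts at $0$, and has $|s^i_t|\le\kappa L$ for $i\ge1$. By It\^o's formula, $t\mapsto\int\omega\,d\nu_t$ is Lipschitz with constant $K\|\omega'\|_\infty+\frac12\|\omega''\|_\infty$ for each smooth $\omega$ with bounded derivatives. It follows that $\m(\nu_t)$ and $H_i(r,\nu_t)$ are Lipschitz in $t$, uniformly in $r$. Since $\partial_rH_i\le-\frac12$, the process $s$ is Lipschitz with a deterministic constant. Let $a_t=\dot s_t$, chosen bounded and $(\F^B_t)$-progressive.

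Define the $\R^5$-valued variables $F_t=(0,\sF(t,\hat s_t))$ and $G_3=(0,\sG(\hat s_3,s^0_3+B^1_3))$, and the bounded process
\[
u_t=\E\Big[G_3+\int_t^3F_r\,dr\,\Big|\,\F^B_t\Big].
\]
We will show that $a=u$. Then $s^0\equiv0$ and $\hat s$ solves \eqref{eq:newton}, contradicting Proposition \ref{pr:newton}.

\emph{Step 5: An identity for the reward.} Let $\tilde v$ be any bounded control on the same space, let $J(\tilde v)$ be its expected reward against $\mu$, and put $\tilde Y=X_0+\int_0^\cdot\tilde v\,dt+W$. Below, $\varphi$, $h$ and their derivatives are evaluated at $(\tilde Y_t,s_t)$, and $a=a_t$. By It\^o's formula, $M_t:=\E[\varphi(\tilde Y_t,s_t)\,|\,B]$ satisfies $M_0=0$ and
\[
\dot M_t=\E\big[D_a\varphi+\tilde v_t\varphi'+\tfrac12\varphi''\,\big|\,\F^B_t\big].
\]
The terms of the reward containing $\varphi$ contribute
\[
\E\Big[G_3\cdot M_3+\int_0^3F_t\cdot M_t\,dt\Big]=\E\int_0^3u_t\cdot\dot M_t\,dt.
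\]
Expanding $h(\tilde Y_3,s_3)$ by It\^o's formula, we obtain
\[
J(\tilde v)=\E h(X_0,0)+\E\int_0^3\big[-\tfrac12(\tilde v_t-h')^2+D_ah+u_t\cdot\dot M_t\big]dt.
\]
Write $u=a+(u-a)$. By \eqref{eq:id},
\[
D_ah+D_a\varphi_a+\tilde v\varphi_a'+\tfrac12\varphi_a''=(\tilde v-h')\varphi_a'-\tfrac12(\varphi_a')^2-\tfrac12|a|^2.
\]
Therefore, with $J_0=\E h(X_0,0)-\frac12\E\int_0^3|a_t|^2dt$,
\begin{equation}\label{eq:J}
J(\tilde v)=J_0-\tfrac12\E\int_0^3(\tilde v_t-h'-\varphi_a')^2dt+\E\int_0^3(u_t-a_t)\cdot\dot M_t\,dt.
\end{equation}
For the equilibrium control, \eqref{eq:constraint} gives $M\equiv0$. Hence $J(v)\le J_0$.

\emph{Step 6: A deviation.} For small $\epsilon>0$, let $a^\epsilon=a+\epsilon(u-a)$ and $s^\epsilon_t=\int_0^ta^\epsilon_rdr$. Use the bounded Lipschitz feedback
\[
\tilde v_t=(h'+a^\epsilon_t\cdot\varphi')(\tilde Y_t,s^\epsilon_t).
\]
Conditionally on $B$, the process $\tilde Y$ is a diffusion with a deterministic drift. Since $\rho h'=\frac12\rho'$, the continuity equation of Step 1 says that $\rho_{s^\epsilon_t}$ solves its Fokker--Planck equation. By uniqueness for that equation, $\rho_{s^\epsilon_t}$ is the conditional density of $\tilde Y_t$. Thus $M_t=N(s_t,s^\epsilon_t-s_t)$, where
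\[
N(s,y)=\int\varphi(\tau_{s+y}(x),s)\,\lambda(dx).
\]
The function $N$ has bounded derivatives. By \eqref{eq:phi} and orthonormality, $N(s,0)=0$ and $\nabla_yN(s,0)=I$ for all $s$. Hence $\nabla_sN=O(|y|^2)$ and $\nabla_yN=I+O(|y|)$, so that
\[
\dot M_t=\epsilon(u_t-a_t)+O(\epsilon^2)
\]
uniformly. Also $\tilde v_t-(h'+\varphi'_a)(\tilde Y_t,s_t)=O(\epsilon)$ uniformly. By \eqref{eq:J} and the optimality of $v$,
\[
J_0\ge J(v)\ge J(\tilde v)=J_0+\epsilon\,\E\int_0^3|u_t-a_t|^2dt+O(\epsilon^2).
\]
Letting $\epsilon\to0$ gives $a=u$, which completes the proof.
\end{proof}

We finish by showing that two hypotheses of Theorem \ref{th:application} cannot be weakened: the nondegeneracy of the common noise, and the degree of the non-invariant terms. In the second example each agent faces a concave linear-quadratic problem.

\begin{proposition}\label{pr:sharp}
Let $T=3$, $V=\R^d$, $b=b_0=0$ and $\sigma=I$. There are games of the following two kinds with no strong solution:
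\begin{enumerate}
\item $d=5$, $\sigma_0$ is constant of rank one, $f=g=0$, and $F$ and $G$ are bounded smooth functions of $t$ and $\m(\mu)$.
\item $d=4$, $\sigma_0=I$, $F=G=0$, $\lambda$ is Gaussian, $D=\P^2(\R^4)$, and
\[
f=-\tfrac12\sum_i\mathsf A_i\,(x^i-\m^i(\mu))^2,\qquad g=-\tfrac12\sum_i\mathsf C_i\,(x^i-\m^i(\mu))^2,
\]
where $\mathsf A_i$ and $\mathsf C_i$ are positive bounded smooth functions of $t$ and of the means and variances of $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Index the coordinates by $0,\dots,4$ and write $\m=(\m^0,\hat\m)$. Let $\lambda=\delta_0$, let $B=B^1$ act on coordinate $0$ only, and set $F=(0,\sF(t,\hat\m))$ and $G=(0,\sG(\hat\m,\m^0))$. Given a strong solution, define $u$ by the second line of \eqref{eq:fb}. As in the proof of Theorem \ref{th:main}, the expected reward of a control $v$ is $\E\int_0^3(u\cdot v-\frac12|v|^2)dt$ plus a constant. So $v=u$. Then $\m^0(\mu_t)=B_t$, and $\hat\m(\mu_t)$ solves \eqref{eq:newton}, which is impossible.

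(2) Let $K$ bound $|\sF|$ and $|\sG|$, let $\lambda=N(0,L^2I)$ with $L$ large, and put $l(t)=L-K(4t-t^2/2)$. Let $\varsigma_i(\mu)\in[L/4,4L]$ be a smooth function of the $i$-th variance which equals the standard deviation whenever the latter lies in $[L/2,2L]$. With $s^i=\varsigma_i-l(t)$, and $t=3$ in the second formula, define
\[
\mathsf A_i=\frac1{\varsigma_i}\Big(K-\sF^i(t,s)+\frac1{4\varsigma_i^3}\Big),\qquad\mathsf C_i=\frac1{\varsigma_i}\Big(K-\sG^i(s,\m^1)+\frac1{2\varsigma_i}\Big).
\]
These are positive and $O(1/L)$.

Given a strong solution, put $\tilde X_t=X_t-\m(\mu_t)$, and drop the index $i$. The expected reward is strictly concave in the control, so $v$ is characterized by the first-order condition
\[
v_t=-\E\Big[\mathsf C\tilde X_3+\int_t^3\mathsf A\tilde X_r\,dr\,\Big|\,\F_t\Big].
\]
This gives $\E[v_t\,|\,B]=0$, and hence $\m(\mu_t)=B_t$. For large $L$, the contraction principle in $L^\infty$ gives a process $\Pi=O(1/L)$ with
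\[
\Pi_t=\E\Big[\mathsf C+\int_t^3(\mathsf A-\Pi_r^2)dr\,\Big|\,\F^B_t\Big].
\]
By It\^o's formula the feedback $-\Pi\tilde X$ satisfies the first-order condition, so it equals $v$. The conditional standard deviation $\varsigma_t$ of $\tilde X_t$ therefore solves $\dot\varsigma=-\Pi\varsigma+1/(2\varsigma)$ with $\varsigma_0=L$. For large $L$ it stays in $[L/2,2L]$, and so coincides with $\varsigma(\mu_t)$.

Differentiating once more, $\dot\varsigma$ is a martingale plus the drift $\mathsf A\varsigma-1/(4\varsigma^3)=K-\sF$. Its terminal value is $-\mathsf C\varsigma_3+1/(2\varsigma_3)=\sG-K$. Since $\ddot l=K$ and $\dot l(3)=-K$, the process with coordinates $\varsigma_i-l$ solves \eqref{eq:newton}. This is again impossible.
\end{proof}

\begin{remark}
The examples use feedbacks of opposite signs between $z$ and $\Lambda$. They do not decide whether smooth \emph{potential} games with common noise always have a strong solution.
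\end{remark}

\end{document}
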